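# Lightlike Limits of Stationary Particles and Their Nonlinear Hair

Claude

*Autonomous unpublished manuscript*

*The lightlike limit is studied for exact stationary asymptotically flat vacuum fields of bounded size, with no further symmetry and without linearization. For fields tending to zero, every limit outside the particle is an impulsive pp-wave of type **N** or **0**. It need not be a vacuum wave. If the rest-frame field is of order $\lambda^{-1/2}$, where $\lambda$ is the Lorentz factor, the multipoles that linear theory loses turn into a shell of null dust. All limits up to this order are classified, and each is realized by exact vacuum solutions. A particle with mass $E/\lambda$ and spin $j/\sqrt\lambda$ along the motion gives the profile $-4E\ln\rho-35\pi j^2/(64\rho^3)$. Stronger fields with a nonzero leading part have no limit. In particular, the helicity cannot be kept finite.*

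In electrodynamics the field of a fast charge is compressed into a plane pulse, which can be calculated one multipole at a time. Aichelburg and Sexl [1] found the gravitational analogue by boosting the Schwarzschild metric at fixed energy. Baranov [2] applied this *lightlike limit* to the Schwarzschild, Kerr and NUT metrics. He obtained the *lighton* of type **N** and, for slow rotation, the *helixon* of type **III**. He concluded that a lightlike source has no hair other than energy and helicity.

More is known at the linear level. Boosted static multipoles give vacuum shock waves, and a boost along the symmetry axis leaves only the monopole [3, 4]. The NUT parameter can survive [5, 6]. Frolov and Koek [7] boost general rotating bodies in linearized gravity at fixed helicity. For the Kerr metric [4, 8], Adamo, Cristofoli and Tourkine [9] find no spin effects at large distances among the candidate limits with compactly supported source. In the multipole calculations, the terms quadratic in the field are negligible or are dropped.

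Our aim is to find the lightlike limits of general exact stationary fields with these terms kept. The main result, Theorem 3, describes exactly which waves arise from fields of order at most $\lambda^{-1/2}$. Theorem 4 gives the axisymmetric profiles explicitly, and Theorem 5 shows that the exponent $1/2$ is sharp.

The mechanism has precedents. Focusing by Weyl curvature imitates an energy flux [10]. Limits of vacuum metrics can contain matter [11], including null dust shells [12]. The same exponent occurs for the charge of a boosted Reissner–Nordström particle [13], where the dust is electromagnetic.

## 1. Lightlike limit of a stationary metric

We put $G=c=1$. A stationary vacuum metric has the form [14]

$$g=-f(dt+\omega)^2+f^{-1}h,\qquad f+i\psi=\frac{1-\xi}{1+\xi},\qquad d\omega=f^{-2}*_hd\psi, \tag{1}$$

where the three-metric $h$ and the complex Ernst potential $\xi$ satisfy

$$\Delta_h\xi=-\frac{2\bar\xi\,h^{ij}\xi_{,i}\xi_{,j}}{1-|\xi|^2},\qquad R_{ij}(h)=Q_{ij}\equiv\frac{2\,\mathrm{Re}(\xi_{,i}\bar\xi_{,j})}{(1-|\xi|^2)^2}. \tag{2}$$

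A *particle* is a $C^5$ solution of (2) in the region $r>1$ of $\mathbb R^3$ with finite *strength*

$$\varepsilon=\|\xi\|+\|h-\delta\|,\qquad \|u\|=\sum_{k\le5}\sup_{r>1}r^{1+k}|\partial^ku|. \tag{3}$$

The unit of length thus bounds the size of the particle. Since $\Delta\xi=O(\varepsilon^2r^{-4})$, we have $\xi=(m+in)/r+O(r^{-2}\ln r)$, where $m$ is the mass and $n$ is the NUT parameter. We allow $n\neq0$, because $\omega$ is needed only locally.

We consider sequences of particles and of numbers $\lambda\to\infty$, and omit the sequence index. Until Section 5 we assume $\varepsilon\to0$. We write

$$X=(x,y),\quad \zeta=x+iy=\rho e^{i\varphi},\quad D=\partial_x+i\partial_y,\quad [w]=\begin{pmatrix}\mathrm{Re}\,w&\mathrm{Im}\,w\\ \mathrm{Im}\,w&-\mathrm{Re}\,w\end{pmatrix},\quad s_+=\max(s,0).$$

Estimates that display $\rho$ are uniform for $\rho\ge\rho_0>1$. The others are uniform on compact subsets of $\rho>1$.

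**Incoming rays.** We use the frame dual to $(dt+\omega,dx,dy,dz)$. Its connection coefficients $\Gamma$ involve $\omega$ only through $d\omega$, and $\partial^k\Gamma=O(\varepsilon r^{-2-k})$ for $k\le4$. A geodesic with tangent $L$, coming from $z=-\infty$ and passing through $(X,0)$, is defined by

$$L^\mu(s)=(1,0,0,1)^\mu-\int_{-\infty}^s\Gamma^\mu_{\alpha\beta}L^\alpha L^\beta\,ds',\qquad \mathbf x(s)=(X,0)+\int_0^s\mathbf L\,ds'. \tag{4}$$

Put $R^2=\rho^2+s^2$. Near the constant function $(1,0,0,1)$, the equation for $L$ is a contraction in the supremum norm, with constant

$$C\varepsilon\int(R^{-2}+|s|R^{-3})\,ds=O(\varepsilon/\rho).$$

The solution is null, and $g(L,K)=-1$ for $K=\partial_t$. Let $e_1,e_2$ be parallel along the ray and tend to the $x$ and $y$ frame vectors as $s\to-\infty$. Then $L$ and $e_A$ differ from their initial values by $O(\varepsilon/\rho)$, and $\mathbf x(s)-(X,s)=O(\varepsilon|s|/\rho)$. One derivative in $X$ improves each bound by a factor $1/\rho$.

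The tidal matrix $T_{AB}=\mathrm{Riem}(e_A,L,e_B,L)$ is symmetric and, in vacuum, exactly trace-free. So $T=[\Psi]$ for a complex function $\Psi$. By (2), the curvature of $h$ is $O(\varepsilon^2r^{-4})$. The part of $T$ linear in the field is therefore

$$f_{,AB}+\tfrac12f_{,zz}\delta_{AB}+\partial_{(A}(d\omega)_{B)z}=\big[\tfrac12D^2(f+i\psi)\big]_{AB}+\tfrac12\Delta f\,\delta_{AB}.$$

Together with the bounds on the ray, this gives

$$\Psi(s,X)=-D^2\xi(X,s)+O(\varepsilon^2\rho^{-1}R^{-3}). \tag{5}$$

The $X$-derivative of the error is $O(\varepsilon^2\rho^{-2}R^{-3})$.

**Coordinates.** Differentiate (4) in $X$ and let $s\to-\infty$. Starting from $\partial_X\mathbf x=O(|s|)$, successive substitution gives

$$\partial_XL=O(\varepsilon/|s|),\qquad \partial_X\mathbf x=O(\ln|s|),\qquad \partial_XL=O(\varepsilon s^{-2}\ln|s|).$$

Hence $\partial_X\mathbf x$ tends to a limit within $O(\varepsilon)$ of its flat value.

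Label the time translates of the rays by $w'=t|_{s=0}$. In the variables $(s,w',X)$, the form $g(L,\cdot)$ equals $-dw'+\alpha_A(X)dX^A$. The Jacobi fields $Y_A=\partial_A+\alpha_AK$ are orthogonal to $L$. As $s\to-\infty$ they stay bounded, and $\nabla_LY_A=\nabla_{Y_A}L\to0$. The quantity

$$d\alpha(\partial_1,\partial_2)=g(\nabla_{Y_1}L,Y_2)-g(\nabla_{Y_2}L,Y_1)$$

is independent of $s$, so it vanishes. Thus locally $g(L,\cdot)=-dw$, and in the variables $(s,w,X)$

$$g=-2\,ds\,dw-f\,dw^2+2b_A\,dw\,dX^A+q_{AB}\,dX^AdX^B, \tag{6}$$

where $b_A=g(K,Y_A)$ and $q_{AB}=g(Y_A,Y_B)$. These coefficients are single-valued functions of $(s,X)$, even when $n\ne0$.

The boost is

$$s=\lambda U,\qquad w=V/\lambda. \tag{7}$$

In flat space $s=z$ and $w=t-z$. There, up to a shift of $U$ by $V/2\lambda^2$, (7) is a Lorentz transformation whose factor is asymptotic to $\lambda$.

We say that the sequence *has a lightlike limit* if the coefficients of (6) in the variables $(U,V,X)$ converge uniformly near each point of the front $U=0$, $\rho>1$. The coordinates are attached to light rays, as in [15]. No divergent term has to be subtracted, and no distributions are multiplied.

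**The limit.** Write $Y_A=Z_{BA}e_B+c_AL$. Then $q=Z^{\mathsf T}Z$ and $Z''=-TZ$. Consequently $Z=MZ_0$, where $Z_0=I+O(\varepsilon)$ and

$$M(s)=I-\int_{-\infty}^s(s-s')\,TM\,ds',\qquad \Lambda\equiv M'(+\infty)=-\int_{-\infty}^\infty TM\,ds. \tag{8}$$

The integral operator has norm $O(\varepsilon/\rho)$ on functions bounded by a multiple of $1+s_+/\rho$. In particular, $M=I+O(\varepsilon)$ for $s\le0$. For $s\geq0$,

$$M(s)=M(0)+s\Lambda+\int_0^\infty\min(s,s')\,TM\,ds'.$$

This last operator has norm $O(\varepsilon)$ for the weight $1+ps$, uniformly in $p>0$. Letting $p$ decrease to $|\Lambda|$, we get

$$M(s)=I+s_+\Lambda+O\big(\varepsilon(1+s_+|\Lambda|)\big). \tag{9}$$

Killing's equation and $g(K,L)=-1$ give

$$\tfrac12b_A'=g(K,\nabla_LY_A)=Z_{BA}\,g(\nabla_LK,e_B)=O(\varepsilon R^{-2}|Z|). \tag{10}$$

Hence $b_A=O(\ln(2+|s|))$, and the terms with $f$ and $b_A$ disappear under the boost.

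By (9), boundedness of $q(\lambda U,X)$ for some $U>0$ forces $\lambda\Lambda$ to be bounded. In that case

$$M(\lambda U)=I+U_+\lambda\Lambda+o(1),\qquad \lambda M'(\lambda U)=\lambda\Lambda+o(1)\quad(U>0).$$

The Wronskian $M^{\mathsf T}M'-M'^{\mathsf T}M$ vanishes, so $\lambda(\Lambda-\Lambda^{\mathsf T})\to0$. Convergence of $q$ at two positive values of $U$ gives convergence of $\lambda(\Lambda+\Lambda^{\mathsf T})$. Therefore the limit exists precisely when $\lambda\Lambda$ converges locally uniformly. Its limit $B(X)$ is symmetric.

Next take the transverse components of

$$\partial_AL+\Gamma(Y_A,L)=Z'_{BA}e_B+c_A'L$$

at $s=\lambda$. By (10) we have $Y_A=O(\ln\lambda)$ and $c_A'=O(\varepsilon/\lambda)$ there. So $\partial_A(\lambda L^C)\to B_{CA}$, and the rows of $B$ are closed one-forms. As $B$ is symmetric, it is locally a Hessian, $B=\nabla^2H$. The limiting metric is

$$-2\,dU\,dV+\big|(I+U_+\nabla^2H)\,dX\big|^2. \tag{11}$$

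This is Penrose's continuous form [16] of the impulsive wave

$$-2\,du\,dv+dx^2+dy^2+2H\,\delta(u)\,du^2,\qquad 8\pi T_{uu}=-\Delta H\,\delta(u). \tag{12}$$

Its only Weyl component is proportional to $D^2H\,\delta(u)$.

For small $U>0$, the matrix $M$ is invertible on $s\le\lambda U$. The symmetric matrix $S=M'M^{-1}$ satisfies

$$S'+S^2=-T,\qquad(\operatorname{tr}S)'=-\operatorname{tr}S^2,\qquad S(-\infty)=0. \tag{13}$$

So $\operatorname{tr}S\le0$, while $\lambda S(\lambda U)\to B(I+UB)^{-1}$. Letting $U\to0$ gives $\operatorname{tr}B\le0$. We have proved the following.

**Theorem 1.** *A sequence with $\varepsilon\to0$ has a lightlike limit if and only if $\lambda\Lambda$ converges locally uniformly. The limit is the wave (11), with $\nabla^2H=\lim\lambda\Lambda$ and $\Delta H\le0$. Its algebraic type is **N** or **0**, whatever the types of the particles.*

## 2. Lightlike limit at the critical scale

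We now calculate $\Delta H$. Put

$$\Sigma(s)=\int_{-\infty}^sT\,ds',\qquad \Pi=\int_{-\infty}^\infty\Psi\,ds,$$

so that $\Sigma(+\infty)=[\Pi]$. Iterating (8) once and integrating by parts gives

$$\Lambda=-[\Pi]-\int_{-\infty}^\infty(\Sigma-[\Pi])\,\Sigma\,ds+O(\varepsilon^3\rho^{-4}). \tag{14}$$

The integrand is $O(\varepsilon^2\rho^{-2}R^{-2})$. The first term is exactly trace-free, so the leading part of $\operatorname{tr}\Lambda$ is determined by the linear field alone.

For a decaying function $\Phi$, define

$$P[\Phi]=\int_{-\infty}^\infty D^2\Phi\,dz,\qquad \sigma=\int_{-\infty}^zD^2\Phi\,dz',\qquad W[\Phi]=\int_{-\infty}^\infty|\sigma|^2dz. \tag{15}$$

The last integral is used only when $P[\Phi]=0$. By (5),

$$\Pi=-P[\xi]+O(\varepsilon^2\rho^{-3}). \tag{16}$$

We call a complex harmonic function on $r>1$ *hidden* if $\|\Phi\|<\infty$ and $P[\Phi]=0$. These are the fields that produce no shock in linear theory.

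They are easy to list. Since $\bar DD=\Delta-\partial_z^2$, we have

$$\bar D\,P[\Phi]=\int D\Delta\Phi\,dz. \tag{17}$$

Thus $P[\Phi]$ is antiholomorphic when $\Phi$ is harmonic. For a multipole $r^{-l-1}Y_{lk}$, it has degree $-l-2$ and angular dependence $e^{i(k+2)\varphi}$. It therefore vanishes unless $k=l$. In that case direct differentiation gives

$$P\big[\zeta^lr^{-2l-1}\big]=\kappa_l\,\bar\zeta^{-l-2},\qquad \kappa_l=(2l+1)(2l+3)\int_{-\infty}^\infty\frac{dt}{(1+t^2)^{l+5/2}}>0, \tag{18}$$

with $\kappa_0=4$. So $2l$ of the $2l+1$ complex multipoles of order $l$ are hidden.

The quadratic quantity $W$ detects every hidden field. Indeed, if $W[\Phi]=0$ on an open set, then $D^2\Phi=0$ everywhere by analyticity. On each plane $z=\mathrm{const}$ with $|z|>1$, Liouville's theorem gives first $D\Phi=0$ and then $\Phi=0$. Hence $\Phi\equiv0$.

Suppose that a lightlike limit exists. Choose numbers $\nu\to0$ with $\varepsilon=O(\nu)$ and $\nu\ge\lambda^{-1/2}$. Along a subsequence, $\xi/\nu$ converges in $C^4_{\rm loc}$ to a harmonic function $\Phi$ with $\|\Phi\|<\infty$.

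Since $\Lambda=O(1/\lambda)$, equation (14) gives $\Pi=O(\nu^2)$. By (16), $\Phi$ is hidden. By (5), $\Sigma/\nu\to-[\sigma]$. Using $[\sigma]^2=|\sigma|^2I$ and dominated convergence in (14), we obtain

$$\nu^{-2}\big(\Lambda+[\Pi]\big)\longrightarrow-W[\Phi]\,I \tag{19}$$

locally uniformly. The derivation of (19) uses only $\varepsilon=O(\nu)$ and the convergence of $\xi/\nu$ to a hidden function.

Now let $\lambda\varepsilon^2$ be bounded, and take $\nu=\lambda^{-1/2}$. The trace of (19) gives $\Delta H=-2W[\Phi]$.

It remains to control $H$ at infinity. By (17),

$$\bar D\big(\bar\zeta^2P[\xi]\big)=O(\varepsilon^2\rho^{-2}). \tag{20}$$

The Cauchy transform of the right side over $\rho\ge2$ is uniformly $O(\varepsilon^2)$. Subtracting it from $\bar\zeta^2P[\xi]$ leaves a bounded antiholomorphic function. The maximum principle then gives

$$\sup_{\rho\ge2}\rho^2|P[\xi]|\le\sup_{\rho=2}\rho^2|P[\xi]|+C\varepsilon^2.$$

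The right side is $O(1/\lambda)$ by (14) and (16). The same two equations now give $\lambda\Lambda=O(\rho^{-2})$ uniformly.

**Theorem 2.** *Suppose that $\lambda\varepsilon^2$ is bounded and a lightlike limit exists. Then every subsequential limit $\Phi$ of $\sqrt\lambda\,\xi$ is hidden, and*

$$\Delta H=-2W[\Phi],\qquad \nabla^2H=O(\rho^{-2})\quad(\rho\to\infty). \tag{21}$$

*The front carries null dust with $T_{uu}=W[\Phi]\,\delta(u)/4\pi$. It is a vacuum wave if and only if $\sqrt\lambda\,\xi\to0$ locally uniformly.*

## 3. On construction of lightlike sources

We show that (21) is the only restriction. This requires exact solutions with a prescribed linear part on the fixed domain $r>1$. Existence theorems of this kind are known [17]. We prove the version needed here, which allows NUT charge.

**Exact particles.** Let $C^k_\beta$ be the weighted Hölder space on $r\geq1$ with regularity $C^{k,1/2}$ and decay $r^{-\beta}$. On $p$-forms with $\beta>p$, the operator

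$$(\mathcal I\alpha)_{\mathbf x}=-\int_1^\infty t^{p-1}\alpha_{t\mathbf x}(\mathbf x,\cdot)\,dt$$

maps $C^k_\beta$ boundedly to $C^k_{\beta-1}$ and satisfies $d\mathcal I+\mathcal Id=1$. Extension into the unit ball, followed by the Newtonian potential, gives a bounded right inverse $\mathcal G:C^4_5\to C^6_1$ of $\Delta$. We choose the extension to be real and $O(3)$-equivariant.

Let $\Xi\in C^6_1$ be harmonic. We seek

- a potential $\xi=\Xi+\eta$ with $\eta\in C^6_1$;
- a coframe $\theta=d\mathbf x+\vartheta$ with $\vartheta\in C^5_2$;
- an $so(3)$-valued one-form $\varpi\in C^5_3$.

Put $h=\sum\theta^a\otimes\theta^a$. Let $F$ be the curvature two-form, in this coframe, of the algebraic curvature tensor whose Ricci tensor is $Q$. Then $F\wedge\theta=0$. Consider the system

$$\varpi=\mathcal I(F-\varpi\wedge\varpi),\qquad \vartheta=-\mathcal I(\varpi\wedge\theta),\qquad \eta=\mathcal G\Big((\Delta-\Delta_h)\xi-\frac{2\bar\xi h^{ij}\xi_{,i}\xi_{,j}}{1-|\xi|^2}\Big). \tag{22}$$

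It is real-analytic in these spaces. Its linearization in the unknowns at zero is triangular with identity diagonal. The implicit function theorem gives a unique small solution, analytic in small $\Xi$. The forms $\varpi$ and $\vartheta$ are of second order in $\Xi$, and $\eta$ is of third order. The last equation of (22) implies the first equation of (2).

To obtain the second, put

$$\mathcal T=d\theta+\varpi\wedge\theta,\qquad \mathcal R=d\varpi+\varpi\wedge\varpi-F.$$

The homotopy identity gives

$$\mathcal T=\mathcal I(\mathcal R\wedge\theta-\varpi\wedge\mathcal T),\qquad \mathcal R=-\mathcal I(d_\varpi F+\varpi\wedge\mathcal R-\mathcal R\wedge\varpi).$$

By the first equation of (2), the tensor $Q-\frac12(\operatorname{tr}Q)h$ is divergence-free. In three dimensions this says that $F$ is covariantly closed for the Levi-Civita connection. That connection differs from $\varpi$ by a term linear in $\mathcal T$, so $|d_\varpi F|\le C|F||\mathcal T|$.

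The finite numbers $t_1=\sup r^3|\mathcal T|$ and $t_2=\sup r^4|\mathcal R|$ therefore satisfy

$$t_1\le Ct_2+o(1)\,t_1,\qquad t_2\le o(1)(t_1+t_2)\qquad(\Xi\to0).$$

Both vanish for small $\Xi$. Hence $h$ has curvature $F$, and $(h,\xi)$ is a particle.

**Their limits.** Let $\Phi,\Phi_2\in C^6_1$ be harmonic, with $\Phi$ hidden, and take $\Xi=\tau_1\Phi+\tau_2\Phi_2$.

The function $\Pi$ is $C^2$ in $(X,\tau_1,\tau_2)$. To see this, note that a bounded variation of $L$ moves $\mathbf x(s)$ by $O(|s|)$, while each spatial derivative of $\Gamma$ or of the curvature gains a factor $1/R$. By (3), at least three such derivatives are available. So both the contraction (4) and the integral defining $\Pi$ are twice continuously differentiable. The same applies to the transport equation for $e_A$.

By (16), at $\tau_1=\tau_2=0$ we have $\partial_{\tau_1}\Pi=-P[\Phi]=0$ and $\partial_{\tau_2}\Pi=-P[\Phi_2]$. Choose

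$$\Xi=\lambda^{-1/2}\Phi+\lambda^{-1}\Phi_2. \tag{23}$$

Taylor's formula gives $\lambda\Pi\to\Pi_2-P[\Phi_2]$, where $\Pi_2$ depends only on $\Phi$. By (19), $\lambda\Lambda$ converges. The lightlike limit thus exists, and its profile has the Hessian

$$\nabla^2H_0+\big[P[\Phi_2]\big], \tag{24}$$

where $H_0$ is the profile for $\Phi_2=0$. By Theorem 2, $H_0$ satisfies (21).

Let $H$ be any other solution of (21) with single-valued Hessian. Then $\nabla^2(H-H_0)=[\frac12D^2(H-H_0)]$, and $D^2(H-H_0)$ is antiholomorphic and $O(\rho^{-2})$. Its Laurent series in the powers $\bar\zeta^{-l-2}$ converges locally uniformly. By (18), every partial sum is produced by a finite sum of multipoles $\Phi_2$. So the Hessians (24) approximate $\nabla^2H$.

For a general hidden $\Phi$, apply this argument to $\Phi(t\mathbf x)$ and $t^{-1}H(tX)$ with $t>1$. This pair again satisfies (21). The function $\Phi(t\mathbf x)$ lies in $C^6_1$, and its norm (3) is at most $\|\Phi\|$.

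For each integer $k\geq2$, choose first $t$ close to 1, then $\Phi_2$, and then $\lambda\geq k$, so that

$$|\lambda\Lambda-\nabla^2H|<1/k\ \text{ on }\ 1+1/k\le\rho\le k,\qquad \sqrt\lambda\,\varepsilon\le\|\Phi\|+1.$$

By Theorem 1, this sequence has the profile $H$. Together with Theorem 2, this proves the classification.

**Theorem 3.** *The lightlike limits of stationary vacuum particles with bounded $\lambda\varepsilon^2$ are exactly the waves (11) whose profile has a single-valued Hessian on $\rho>1$ and satisfies (21) for some hidden harmonic function $\Phi$.*

The fields $\Phi_2$ superpose linearly in the limit, like the sources constructed in [2]. The hidden fields interfere, since $W$ is quadratic.

## 4. Lightlike limit of rotating and NUT particles

First take any fixed particle and shrink it, replacing $\xi(\mathbf x)$ and $h_{ij}(\mathbf x)$ by $\xi(\lambda\mathbf x)$ and $h_{ij}(\lambda\mathbf x)$. Then $\varepsilon=O(1/\lambda)$, and $\lambda\xi(\lambda\mathbf x)\to(m+in)/r$. Equations (14), (16) and (18) give

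$$H=-4m\ln\rho-4n\varphi.$$

For $n=0$ this is the lighton, and the second term is the NUT wave of [5, 6]. So the absence of multipole hair holds for every particle whose size shrinks with its mass.

Now consider particles symmetric about the $z$ axis, and suppose that

$$\lambda\varepsilon^2=O(1),\qquad \lambda(m+in)\to E+iN,\qquad \sqrt\lambda\,\xi\to\Phi=\sum_{l\ge1}c_l\frac{P_l(z/r)}{r^{l+1}}. \tag{25}$$

Here $P_l$ are the Legendre polynomials, and the last convergence is locally uniform. By Section 2, $\Phi$ is hidden.

The function $\bar\zeta^2P[\xi]$ depends only on $\rho$ and tends to $4(m+in)$ at infinity. Integrating (20) and using (16), we get

$$-\lambda\Pi=4\lambda(m+in)\,\bar\zeta^{-2}+O(\rho^{-3}). \tag{26}$$

By (5) and (20), the first derivatives of $\lambda\Pi$ are locally bounded. By (19), every subsequence therefore contains one with a lightlike limit.

Two such limits have the same $\Delta H$. Their values of $D^2H$ differ by an antiholomorphic function with angular dependence $e^{2i\varphi}$, that is, by a multiple of $\bar\zeta^{-2}$. Equation (26) makes this multiple zero. Hence the whole sequence converges.

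To find $W$, use $P_l(z/r)/r^{l+1}=(-\partial_z)^lr^{-1}/l!$. The Fourier transform of $\Phi$ in $z$ is

$$2C(k)K_0(|k|\rho),\qquad C(k)=\sum_l c_l\frac{(-ik)^l}{l!},$$

where $K_0$, and below $K_2$, are modified Bessel functions. Since $D^2K_0(|k|\rho)=k^2e^{2i\varphi}K_2(|k|\rho)$, Parseval's identity gives

$$W[\Phi]=\frac2\pi\int_{-\infty}^\infty|C(k)|^2k^2K_2(|k|\rho)^2\,dk. \tag{27}$$

The $c_l$ grow at most polynomially, so for $\rho>1$ we may integrate term by term. The even part of $|C|^2$ is $\sum_{p\ge1}\alpha_pk^{2p}$, and the integrals are tabulated [18]:

$$\alpha_p=\sum_{l+l'=2p}\frac{(-1)^{l+p}c_l\bar c_{l'}}{l!\,l'!},\qquad \beta_p\equiv\int_0^\infty t^{2p+2}K_2^2\,dt=\frac{4^p\,\Gamma(p+\frac72)\,\Gamma(p+\frac32)^2\,\Gamma(p-\frac12)}{(2p+2)!}.$$

Thus $W=(4/\pi)\sum\alpha_p\beta_p\,\rho^{-2p-3}$. Solving (21) with the asymptotics (26) gives the result.

**Theorem 4.** *Every axisymmetric sequence satisfying (25) has a lightlike limit, with profile*

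$$H=-4E\ln\rho-4N\varphi-\frac8\pi\sum_{p\ge1}\frac{\alpha_p\beta_p}{(2p+1)^2}\,\rho^{-2p-1}. \tag{28}$$

An angular momentum $J$ along the axis contributes $iJz/r^3$ to $\xi$. Take $\Phi=ijz/r^3$ and $\Phi_2=E/r$ in (23). By uniqueness, the solution of (22) is axisymmetric and invariant under $\xi(X,z)\mapsto\bar\xi(X,-z)$. These exact particles therefore have $n=0$, $\lambda m\to E$ and $\sqrt\lambda J\to j$. Since $\beta_1=315\pi^2/512$, their limit is

$$\boxed{H=-4E\ln\rho-\frac{35\pi}{64}\frac{j^2}{\rho^3},\qquad T_{uu}=\frac{315}{512}\frac{j^2}{\rho^5}\,\delta(u).} \tag{29}$$

The helicity tends to zero, but the spin remains visible at every distance. The source of the limit extends over the whole front, although each particle is a vacuum solution for $r>1$. In the same way, a static quadrupole, which is lost at the scale used in [3, 4], gives the term $-189\pi c_2^2/(2048\rho^5)$.

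The coefficient in (29) can be checked independently. For Papapetrou's solution [14] with $\xi=i\tanh\chi$ and $\chi=Jz/r^3$, we have

$$f^{-1}=\cosh2\chi,\qquad h=e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2,\qquad k=\frac{J^2\rho^2(\rho^2-8z^2)}{4r^8},$$

and $|\omega|^2=4J^2\rho^2/r^6$ to leading order. Fermat's principle gives the second-order time delay

$$\int\Big(2\chi^2+k-\tfrac12|\omega|^2\Big)dz=\Big(\frac14-\frac3{64}-\frac34\Big)\frac{\pi J^2}{\rho^3}=-\frac{35\pi J^2}{64\rho^3}.$$

After multiplication by $\lambda$, this agrees with (29).

The spin need not lie along the motion. A general dipole $\Phi=\mathbf c\cdot\mathbf x/r^3$ is hidden precisely when $c_x=ic_y$, that is, when its transverse spin is balanced by a mass dipole. Then $\sigma=3\zeta(c_xz-c_z\zeta)/r^5$, and

$$W[\Phi]=\frac{45\pi}{128}\,\frac{7|c_z|^2+|c_x|^2}{\rho^5}. \tag{30}$$

All these waves belong to type **N** wherever their Weyl tensor is nonzero.

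## 5. Lightlike limit above the critical scale

Let $\varepsilon\to0$ and $\lambda\varepsilon^2\to\infty$, and suppose that a limit exists. Take $\nu=\varepsilon$ in (19). Since $\operatorname{tr}\Lambda/\varepsilon^2=O(1/\lambda\varepsilon^2)\to0$, every subsequential limit $\Phi$ of $\xi/\varepsilon$ has $W[\Phi]=0$. By Section 2, $\Phi=0$.

A sequence with fixed helicity does not have $\varepsilon\to0$, and needs a separate argument. Fix $\varepsilon_0$ so small that (4)–(10) hold for $2\le\rho\le3$ and $\varepsilon\le\varepsilon_0$, with the relative errors in (9) and in $Z_0$ below $1/2$. Any sequence of bounded strength satisfies $\varepsilon\le\varepsilon_0$ after the excluded ball is enlarged and its radius is taken as the unit of length.

Suppose that the boosted metrics converge near $U=0$ over this annulus. By (9), $\Lambda\to0$. A subsequence of the particles converges in $C^4_{\rm loc}$ to a solution of (2) with the same decay. By dominated convergence in (4) and (8), this solution has $\Lambda=0$.

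For this solution, (9) shows that $M^{-1}$ is bounded, so $S(\pm\infty)=0$. Equation (13) now forces $S=0$ and $T=0$. In a parallel null tetrad, the rays thus have no expansion, shear or twist, and the Weyl scalar $\Psi_0$ vanishes.

Once $\Psi_0,\dots,\Psi_k$ vanish on this congruence, the Newman–Penrose Bianchi identities [14] reduce to $\partial_s\Psi_{k+1}=0$. All the scalars decay as $s\to-\infty$, so they vanish in turn. The region swept out by the rays is flat.

In this region $\nabla K$ is parallel and tends to zero along the rays. Hence $\nabla K=0$ and $\xi=0$ there. Since $|\Delta_h\xi|\le C|\nabla\xi|$, unique continuation [19] gives $\xi\equiv0$ on $r>1$. This holds for every subsequential limit.

**Theorem 5.** *There is no lightlike limit in either of the following cases.*

*(a) $\varepsilon\to0$ and $\lambda\varepsilon^2\to\infty$, while $\xi/\varepsilon$ does not tend to zero locally uniformly.*

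*(b) $\varepsilon\le\varepsilon_0$, while $\xi$ does not tend to zero locally uniformly.*

The proofs show that $\lambda\Lambda$ is not locally bounded in these cases. This matrix measures the relative deflection of neighbouring test rays in the boosted frame, so the obstruction is geometric.

Case (a) applies to the rotating particles with $\Xi=iJz/r^3+E/(\lambda r)$ whenever $J\to0$ and $\lambda J^2\to\infty$. The scale in (29) is therefore sharp.

For axisymmetric particles with $n=0$, the convergence $\xi\to0$ lets us choose $\omega\to0$ in $C^1$ near the sphere $r=2$. The Komar angular momentum then tends to zero. So case (b) excludes a fixed nonzero helicity.

The helixon of [2] and the metrics of [7] are derived to first order in the spin. They omit the term $\lambda J^2$, which diverges at fixed $J$.

## 6. Summary

The lightlike limit of an exact stationary vacuum particle is governed by the parameter $\lambda\varepsilon^2$.

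- If it tends to zero, every limit is a vacuum shock wave, as in linear theory.
- If it stays bounded, the limits are exactly the waves of Theorem 3. Every nonzero hidden field appears as null dust.
- If it diverges and the field has a nonzero leading part, no limit exists.

Type **III** does not arise outside the particle, and a fixed helicity is excluded. The spin leaves instead the nonlinear hair (29).

These results concern the exteriors of particles of bounded size and strength. They do not cover sources lengthened during the boost, as for gyratons [5], or Kerr metrics with $J/m\to\infty$. For sequences with $\varepsilon\to0$, $\lambda\varepsilon^2\to\infty$ and $\xi/\varepsilon\to0$, only Theorem 1 is asserted. The rotating particles in (29) have $J\gg m$ in units of their size, and we make no claim about energy conditions for their interiors.
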